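# A short proof of Brooker's theorem on absolutely convex sets of large Szlenk index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooker proved that an absolutely convex weak\*-compact set of large Szlenk index contains an exact tree-indexed system of functionals. When the dual is separable, the system yields shrinking bases of a subspace and of a quotient. We prove this theorem, with the same constants, from one elementary lemma and one norming inequality. The proof uses neither renorming nor the theory of weak\*-basic sequences. We then derive Brooker's four main applications, improving the constants 66 and 9 in two of them to any $C>8$.

## 1. Introduction

### The theorem

Scalars are real or complex. For a weak\*-compact set $K\subseteq X^*$, let $s_\varepsilon(K)$ be the set of points of $K$ all of whose relative weak\* neighbourhoods have norm diameter greater than $\varepsilon$. Iterating, with intersections at limit ordinals, gives the weak\*-compact sets $s_\varepsilon^\xi(K)$. Let $Sz(K,\varepsilon)$ be the least $\xi$ with $s^\xi_\varepsilon(K)=\emptyset$, or $\infty$ if there is none, and let $Sz(K)=\sup_\varepsilon Sz(K,\varepsilon)$. We regard $\infty$ as larger than every ordinal. The indices of a space $X$ are those of $B_{X^*}$. The indices of an operator $T:X\to Y$ are those of $T^*B_{Y^*}$.

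In this paper a *tree* $(\mathcal T,\preceq)$ is countable, rooted and well-founded (it has no infinite branch). The parent of a non-root node $t$ is $t^-$. Ranks are defined by
$$\rho(t)=\sup\{\rho(u)+1:u^-=t\},\qquad \rho(\mathcal T)=\rho(\text{root})+1 .$$
Every tree can be enumerated so that parents precede their children: take any enumeration and move the finitely many unlisted predecessors of each node in front of it. Given such an enumeration, we identify the nodes with $0,1,2,\dots$. Thus $0$ is the root and $m^-<m$.

The following is the central theorem of [6] (Theorem 9 in the arXiv numbering, which we use throughout).

**Theorem A.** *Let $X$ be a Banach space, let $K\subseteq X^*$ be nonempty, absolutely convex and weak\*-compact, and let $\delta,\theta>0$. For each $n<\omega$ let a number $\varepsilon_n>0$, a countable ordinal $\xi_n$ and a tree $\mathcal T_n$ satisfy*
$$s_{\varepsilon_n}^{\xi_n}(K)\ne\emptyset,\qquad \rho(\mathcal T_n)\le\xi_n+1 .$$
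*Form a tree $\mathcal T$ by identifying the roots of the $\mathcal T_n$, and fix any enumeration of $\mathcal T$ in which parents precede children. For a node $m\ge1$, let $n(m)$ be the index with $m\in\mathcal T_{n(m)}$.*

*Then there are unit vectors $x_m\in X$ and functionals $x_m^*\in K$, indexed by the nodes $m\geq 1$, with the following properties.*

**(i)** *The sequence $(x_m)$ is basic with constant at most $1+\delta$, and*
$$
x_m^*(x_j)=\begin{cases}x_j^*(x_j)>\dfrac{\varepsilon_{n(j)}}{8+\theta}&\text{if } j\preceq m,\\[2mm] 0&\text{otherwise.}\end{cases}\tag{1}
$$

**(ii)** *Suppose that $X^*$ is separable and $\mathcal T$ is infinite. Let $Z=\bigcap_m\ker x_m^*$ and let $Q:X\to X/Z$ be the quotient map. Then $(x_m)$ is shrinking, and $(Qx_m)$ is a shrinking basis of $X/Z$ with constant at most $1+\delta$.*

In [6] the assertions about bases refer to an enumeration of $\mathcal T$ by $\omega$, so there too they concern infinite $\mathcal T$. Our proof also gives the following supplement, where $x_0^*=0$.

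**(iii)** *Given finite sets $G_m\subseteq X$ and $H_m\subseteq X^*$, one can also arrange that $x_m^*-x_{m^-}^*$ vanishes on $G_m$ and that every member of $H_m$ vanishes at $x_m$.*

### Previous work

Let $\xi<\omega_1$ and $Sz(X)>\xi$. Lancien [11, Propositions 3.1 and 3.5] showed that $X$ has a separable subspace of index greater than $\xi$. For separable $X$ he also constructed a quotient with a basis and index greater than $\xi$, using the method of Johnson and Rosenthal [10]. For reflexive $X$, Dilworth, Kutzarova, Lancien and Randrianarivony [8, Proposition 3.1] obtained such a subspace with a basis.

Brooker [6] proved Theorem A, which treats all scales $\varepsilon_n$ at once and gives the exact equalities (1). His is the only proof of it that I know. His companion paper [5] uses the same scheme for non-Asplund operators. Related tools include the descriptions of the index by weakly null trees in [1, 7] and the approximately biorthogonal trees of finite height in [2, 14]. These do not give Theorem A.

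### What is new

The proof in [6] uses four preliminary lemmas and an induction with six conditions and three summable error sequences. For (ii) it also uses Helly's theorem, the Kadec–Klee renorming theorem, and the Johnson–Rosenthal results on boundedly complete weak\*-basic sequences. Two observations replace this apparatus.

1. **Exact agreement.** After a multiple of $K$ is added to the derived sets, a child functional can be made *equal* to its parent on any prescribed finite-dimensional subspace (Lemma 1). There are then no errors to sum.
2. **One inequality.** If that subspace norms a suitable space of functionals, exact agreement gives inequality (2) below. This inequality produces the vector $x_m$, bounds the basis projections of the quotient, and proves that its basis is shrinking.

Section 2 contains the whole proof. It uses only the Hahn–Banach theorem, finite-dimensional compactness and the elementary criteria for basic and shrinking sequences.

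Several ingredients are inherited. Induction along an enumerated tree comes from [11]. Correcting a functional by a small element of $K$ comes from [5, 6]. Finite-dimensional norming subspaces are Mazur's device, used in dual form in [10]; see also [13] for a short treatment of quotients with shrinking bases.

Sections 3 and 4 derive Theorems 1, 2, 6 and 7 of [6]. The new points there are the better constants and a Neumann series argument for operators with separable codomain.

## 2. Proof of Theorem A

Fix $\lambda\in(1,1+\delta]$ with $2\lambda(1+\lambda)^2\le 8+\theta$, and put
$$D=\bigcup_{0<r<\lambda}rK .$$

**Lemma 1.** *Let $L\subseteq K$ be weak\*-compact, let $f\in s_\varepsilon(L)+D$, and let $E\subseteq X$ be a finite-dimensional subspace. Then there is $g\in L+D$ with $g|_E=f|_E$ and $\|g-f\|>\varepsilon/(2\lambda)$.*

*Proof.* Write $f=a+h$ with $a\in s_\varepsilon(L)$, $h\in rK$ and $r<\lambda$. Choose $\eta>0$ so small that $r+\eta<\lambda$ and every element of $\eta K$ has norm less than $\varepsilon/2-\varepsilon/(2\lambda)$.

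The set of restrictions $K|_E$ is absolutely convex, so it is a neighbourhood of $0$ in its finite-dimensional linear span. The map $b\mapsto(a-b)|_E$ is weak\*-continuous from $L$ into that span. Hence $(a-b)|_E\in\eta K|_E$ for all $b$ in some relative weak\* neighbourhood of $a$ in $L$. This neighbourhood has diameter greater than $\varepsilon$, so it contains a point $b$ with $\|b-a\|>\varepsilon/2$.

Take $k\in\eta K$ with $k|_E=(a-b)|_E$, and put $g=b+(h+k)\in L+D$. Then $g-f=b-a+k$ vanishes on $E$ and has norm greater than $\varepsilon/(2\lambda)$. ∎

For subspaces $E\subseteq X$ and $F\subseteq X^*$, say that

- $F$ *norms* $E$ if $\|x\|\le\lambda\sup_{\varphi\in B_F}|\varphi(x)|$ for all $x\in E$;
- $E$ *norms* $F$ if $\|\varphi\|\le\lambda\|\varphi|_E\|$ for all $\varphi\in F$.

By compactness of its unit sphere, every finite-dimensional subspace of $X$ or $X^*$ is normed by a finite-dimensional subspace of the other space.

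### The construction

Let $G_m,H_m$ be the finite sets in (iii), possibly empty. In case (ii), add to $G_m$ and $H_m$ the $m$-th terms of dense sequences in $X$ and $X^*$, respectively.

For $m\ge1$ let $L_m=s_{\varepsilon_{n(m)}}^{\rho(m)}(K)$. Start with $f_0=0$, $E_0=\{0\}$ and $F_0=\{0\}$. At stage $m\ge1$, write $\varepsilon=\varepsilon_{n(m)}$ and make four choices.

**(a)** Choose a finite-dimensional subspace $F_m\supseteq F_{m-1}$ of $X^*$ that contains $f_{m-1}$ and $H_m$ and norms $\operatorname{span}\{x_j:j<m\}$.

**(b)** Choose a finite-dimensional subspace $E_m\supseteq E_{m-1}$ of $X$ that contains $\{x_j:j<m\}$ and $G_m$ and norms $F_m$. Thus
$$
\|\varphi\|\le\lambda\|\psi\|\quad\text{whenever }\varphi\in F_m\text{ and }\psi\in X^*\text{ agree on }E_m. \tag{2}
$$

**(c)** Choose $f_m\in L_m+D$ such that $d_m:=f_m-f_{m^-}$ vanishes on $E_m$ and $\|d_m\|>\varepsilon/(2\lambda)$.

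Lemma 1 allows this provided $f_{m^-}\in s_\varepsilon(L_m)+D$. If $m^-\ne0$, this holds because $n(m^-)=n(m)$ and $\rho(m^-)\ge\rho(m)+1$, so that $L_{m^-}\subseteq s_\varepsilon(L_m)$. If $m^-=0$, note that $\rho(m)+1\le\xi_{n(m)}$. So $s_\varepsilon(L_m)$ contains a point $a$, and $f_0=a+(-a)$ with $-a\in K\subseteq D$.

**(d)** Choose a unit vector $x_m$, annihilated by $F_m$, with
$$d_m(x_m)>\frac{\varepsilon}{2\lambda(1+\lambda)}.$$

This is possible by Mazur's usual estimate (compare [8, Lemma 2.2]). For $\varphi\in F_m$, (2) gives $\|\varphi\|\le\lambda\|\varphi-d_m\|$, and hence $\|d_m\|\le(1+\lambda)\|\varphi-d_m\|$. So $\operatorname{dist}(d_m,F_m)\ge\|d_m\|/(1+\lambda)$. By Hahn–Banach, this distance is the norm of $d_m$ on $\bigcap_{\varphi\in F_m}\ker\varphi$.

Finally, put $x_m^*=f_m/(1+\lambda)$. This lies in $K$, since $L_m+D\subseteq(1+\lambda)K$. Property (iii) holds by construction.

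### Proof of (i)

If $j<m$ then $x_j\in E_m$, and if $j>m$ then $d_m\in F_j$. In both cases $d_m(x_j)=0$. Since $f_m=\sum_{0\ne i\preceq m}d_i$, the value $f_m(x_j)$ is $d_j(x_j)$ if $j\preceq m$ and $0$ otherwise. With (d) and the choice of $\lambda$, this gives (1).

Let $y\in\operatorname{span}\{x_j:j<m\}$ and $w\in\operatorname{span}\{x_j:j\ge m\}$. The space $F_m$ norms the first span and annihilates the second, so $\|y\|\le\lambda\|y+w\|$. Hence $(x_m)$ is basic with constant at most $\lambda$.

### Proof of (ii)

Here $\bigcup_mE_m$ is dense in $X$ and $\bigcup_mF_m$ is dense in $X^*$. The norm of any $f\in X^*$ on $\operatorname{span}\{x_j:j\ge m\}$ is at most $\operatorname{dist}(f,F_m)$, which tends to $0$. So $(x_m)$ is shrinking.

The functionals $u_j=d_j/d_j(x_j)$ are biorthogonal to $(x_j)$. They have the same linear span as the $x_j^*$, so $Z=\bigcap_j\ker u_j$. Define projections on $X/Z$ by
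$$P_mQx=\sum_{j<m}u_j(x)\,Qx_j .$$
If $x\in E_m$, then $u_j(x)=0$ for all $j\ge m$, so $x-\sum_{j<m}u_j(x)x_j\in Z$. Thus $P_m$ is the identity on $QE_m$.

Now let $f\in Z^\perp=(X/Z)^*$. The functional $P_m^*f=\sum_{j<m}f(x_j)u_j$ belongs to $F_m$, and by the preceding paragraph it agrees with $f$ on $E_m$. So (2) gives
$$
\|P_m^*f-\varphi\|\le\lambda\|f-\varphi\|\qquad\text{for every }\varphi\in F_m. \tag{3}
$$

Taking $\varphi=0$ gives $\|P_m\|\le\lambda$. Since $P_m\to I$ pointwise on the dense set $\bigcup_kQE_k$, the same holds on all of $X/Z$. So $(Qx_m)$ is a basis with constant at most $\lambda$.

Taking for $\varphi$ a nearest point to $f$ in $F_m$ gives
$$\|P_m^*f-f\|\le(1+\lambda)\operatorname{dist}(f,F_m)\longrightarrow0 .$$
So this basis is shrinking. Theorem A is proved. ∎

## 3. Subspaces and quotients

The applications use three standard facts, all of which are also used in [6].

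- **(S1)** The Szlenk index of a subspace or quotient of $X$ is at most $Sz(X)$. For operators, $Sz(VTU)\le Sz(T)$. See [3, 12].
- **(S2)** For separable $X$, we have $Sz(X)<\omega_1$ if $X^*$ is separable, and $Sz(X)=\infty$ otherwise. See [12].
- **(S3)** For every ordinal $\beta$, $Sz(C[0,\omega^{\omega^\beta}])=\omega^{\beta+1}$. See [4].

Following Gasparis [9], call a tree *blossomed* if the children of each non-maximal node can be listed as an infinite sequence with nondecreasing ranks. There is a blossomed tree of rank $\xi+1$ for every $\xi<\omega_1$. For $\xi=0$ take one node. For $\xi>0$ choose a nondecreasing sequence $(\zeta_k)$ with $\sup_k(\zeta_k+1)=\xi$, and attach blossomed trees of ranks $\zeta_k+1$ to a new root.

The next lemma is the usual way to bound the index from below.

**Lemma 2.** *Let $\mathcal T$ be blossomed and let $(g_t)_{t\in\mathcal T}$ lie in a weak\*-compact set $L$. Suppose that the increments $g_t-g_{t^-}$ have norm greater than $\varepsilon$ and form a weak\*-null family. Then $Sz(L,\varepsilon)\ge\rho(\mathcal T)$.*

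*Proof.* We show $g_t\in s_\varepsilon^{\rho(t)}(L)$ by induction on $\rho(t)$. This is trivial for rank $0$. Otherwise list the children $t_1,t_2,\dots$ of $t$ with nondecreasing ranks. For each $k$, the closed set $s_\varepsilon^{\rho(t_k)}(L)$ contains $g_{t_l}$ for all $l\ge k$. These points converge weak\* to $g_t$ and are at distance greater than $\varepsilon$ from it. So $g_t\in s_\varepsilon^{\rho(t_k)+1}(L)$. Now intersect over $k$. ∎

We also need a form of Lancien's separable determination [11] with no loss in $\varepsilon$. It follows from a routine closing-off argument.

**Lemma 3.** *If $Sz(X)<\omega_1$, then $X$ has a separable subspace $X_0$ with $Sz(X_0,\varepsilon)\ge Sz(X,\varepsilon)$ for all rational $\varepsilon>0$.*

*Proof.* Consider the countably many sets $B_\varepsilon^\xi=s_\varepsilon^\xi(B_{X^*})$ with $\varepsilon$ rational and $\xi\le Sz(X)$. There are countable sets $A\subseteq B_X$ and $M\subseteq B_{X^*}$ such that:

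- $M$ meets every nonempty $B_\varepsilon^\xi$;
- if $f\in M\cap B_\varepsilon^{\xi+1}$, $A'\subseteq A$ is finite and $k\ge1$, then there are $g,h\in M\cap B_\varepsilon^\xi$, both within $1/k$ of $f$ on $A'$, and $x\in A$ with $|(g-h)(x)|>\varepsilon$.

To obtain them, satisfy the first condition and then add witnesses $g,h,x$ for the second in $\omega$ rounds. The witnesses exist by the definition of $s_\varepsilon$, and each round adds only countably many.

Let $X_0=\overline{\operatorname{span}}\,A$. The weak\* topology on $B_{X_0^*}$ is that of pointwise convergence on $A$. By induction on $\xi$, every $f\in M\cap B_\varepsilon^\xi$ satisfies $f|_{X_0}\in s_\varepsilon^\xi(B_{X_0^*})$: the second condition gives the successor step, and limit steps are immediate. The first condition finishes the proof. ∎

**Theorem B.** *Let $X$ be infinite-dimensional, $\delta>0$ and $C>8$. If $Sz(X)<\omega_1$, then $X$ has a subspace $W$ with a shrinking basis of constant at most $1+\delta$ such that*
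$$Sz(W,\varepsilon/C)\ge Sz(X,\varepsilon)\quad\text{for all }\varepsilon>0,$$
*and hence $Sz(W)=Sz(X)$. If $X^*$ is separable, then $X$ has a quotient $W$ with the same properties.*

Theorems 1 and 2 of [6] have $C=66$ for subspaces and $C=9$ for quotients. A remark there indicates how to reach any $C>16$ for subspaces, and any $C>8$ when $X$ is separable.

*Proof.* In both cases $Sz(X)<\omega_1$, by (S2). Fix $\theta>0$ with $8+\theta<C$, and let $(\varepsilon_n)$ list the positive rationals. By compactness, $Sz(X,\varepsilon_n)$ is a successor $\xi_n+1$. Let $\mathcal T_n$ be blossomed of this rank. Since $X$ is infinite-dimensional, $\xi_n\ge1$ whenever $\varepsilon_n<2$, so $\mathcal T$ is infinite.

For the subspace, take $X_0$ from Lemma 3. Its dual is separable by (S1) and (S2). Apply Theorem A to $B_{X_0^*}$, and put $w_m=x_m$ and $W=\overline{\operatorname{span}}\{x_m\}$. For the quotient, apply Theorem A to $B_{X^*}$, and put $w_m=Qx_m$ and $W=X/Z$.

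In either case $(w_m)\subseteq B_W$ is the required basis, and $x_m^*$ induces a functional $g_m\in B_{W^*}$, with $g_0=0$. By (1), the increment $g_m-g_{m^-}$ vanishes at $w_j$ for $j\ne m$ and exceeds $\varepsilon_{n(m)}/(8+\theta)$ at $w_m$. In particular the increments are weak\*-null. Lemma 2, applied to $\mathcal T_n$, gives
$$Sz\big(W,\varepsilon_n/(8+\theta)\big)\ge Sz(X,\varepsilon_n).$$
Given $\varepsilon>0$, choose $n$ with $(8+\theta)\varepsilon/C\le\varepsilon_n\le\varepsilon$ and use monotonicity in $\varepsilon$. Finally, $Sz(W)\le Sz(X)$ by (S1). ∎

## 4. Universal operators

An operator $\Upsilon$ *factors through* $T$ if $\Upsilon=VTU$ for some operators $U,V$. It is *universal* for a class if it belongs to the class and factors through every member.

Let $\mathcal T$ be an infinite tree, enumerated as before, and index $\ell_1$ and $\ell_\infty$ by its non-root nodes. Define
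$$\Sigma:\ell_1\to\ell_\infty,\qquad(\Sigma a)(m)=\sum_{0\ne j\preceq m}a(j).$$
The coarse wedge topology on $\mathcal T$ is generated by the sets $\{m:j\preceq m\}$ and their complements. It is compact and metrizable. The continuous functions vanishing at the root form a separable closed subspace $C_0(\mathcal T)$ of $\ell_\infty$, which contains every $\Sigma e_j$. Let $\sigma$ be $\Sigma$ with codomain $C_0(\mathcal T)$.

**Theorem C** ([6, Theorems 6 and 7]). *Let $\alpha<\omega_1$, and let $\mathcal T$ be an infinite tree with $\rho(\mathcal T)<\omega^{\alpha+1}$.*

1. *$\Sigma$ factors through every $T:X\to Y$ with $Sz(T)>\omega^\alpha$.*
2. *If in addition $Y$ is separable, then $\sigma$ factors through $T$.*
3. *If $\mathcal T$ is blossomed and $\rho(\mathcal T)\ge\omega^\alpha$, then $\Sigma$ is universal for the operators of index greater than $\omega^\alpha$, and $\sigma$ is universal for those among them with separable codomain.*
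4. *For an ordinal $\beta$, the class of operators of index greater than $\omega^\beta$ has a universal element if and only if $\beta<\omega_1$.*

*Proof of 1.* Let $K=T^*B_{Y^*}$. We first recall the standard doubling argument (see [11]). Suppose $a\in s_\varepsilon^\xi(K)$. The derivation is monotone and commutes with translations, so
$$s_\varepsilon^\xi(2K)\supseteq s_\varepsilon^\xi(K)+K\supseteq a+K .$$
Hence $s_\varepsilon^{\xi+\xi}(2K)\supseteq a+s_\varepsilon^\xi(K)\neq\emptyset$, that is, $s_{\varepsilon/2}^{\xi+\xi}(K)\ne\emptyset$. Starting from $\xi=\omega^\alpha$, finitely many doublings give an $\varepsilon>0$ with $s_\varepsilon^{\rho(\mathcal T)}(K)\ne\emptyset$.

Apply Theorem A with $\theta=1$ to this $\varepsilon$ and the tree $\mathcal T$, taking all the other trees to be single nodes. Write $x_m^*=T^*y_m^*$ with $y_m^*\in B_{Y^*}$ and $y_0^*=0$. Define $U:\ell_1\to X$ and $V:Y\to\ell_\infty$ by
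$$Ue_j=\frac{x_j}{x_j^*(x_j)},\qquad Vy=(y_m^*(y))_{m\ge1}.$$
Then $\|U\|\le9/\varepsilon$, and (1) says that $VTU=\Sigma$.

*Proof of 2.* Let $(y_k)$ be dense in $B_Y$. Define $S:\ell_1\to Y$ by $Se_k=y_k/k^2$, and define $T':X\oplus_1\ell_1\to Y$ by $T'(x,a)=Tx+Sa$. By (S1), $Sz(T')>\omega^\alpha$.

Run the proof of part 1 for $T'$. Once $\varepsilon$ is found, fix an integer $N>18/\varepsilon$. In Theorem A(iii), take $G_m=\{(0,e_k):k\le m\}$, and let every $H_m$ consist of the first $N$ coordinate functionals of the summand $\ell_1$. Writing $U=(U_1,U_2)$, we get
$$\Sigma=VTU_1+VSU_2 .$$
Moreover, $U_2$ takes values in $\overline{\operatorname{span}}\{e_k:k>N\}$, and $(y_m^*-y_{m^-}^*)(Se_k)=0$ for $m\ge k$.

Define $R:\ell_1\to\ell_1$ by
$$Re_k=\big((y_m^*-y_{m^-}^*)(Se_k)\big)_{m\ge1}.$$
This vector has fewer than $k$ nonzero coordinates, each of modulus at most $2/k^2$. So $\|Re_k\|\le2/k$, and therefore $\|RU_2\|\le(2/N)(9/\varepsilon)<1$. Telescoping along the predecessors of each node gives $\Sigma R=VS$. Thus $\Sigma(I-RU_2)=VTU_1$, and
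$$\Sigma=VTU_1(I-RU_2)^{-1}.$$
Since $VS=\Sigma R$ and $S$ has dense range, $V$ takes values in $C_0(\mathcal T)$. So this is a factorization of $\sigma$ through $T$.

*Proof of 3.* Let $g_0=0$ and $g_m(a)=(\Sigma a)(m)$. These functionals lie in $\Sigma^*B_{\ell_\infty^*}$, which equals $\sigma^*B_{C_0(\mathcal T)^*}$ by Hahn–Banach. Their increments are the coordinate functionals of $\ell_1$. Lemma 2 with $\varepsilon=1/2$ gives $Sz(\sigma)=Sz(\Sigma)\ge\rho(\mathcal T)$. As $\rho(\mathcal T)$ is a successor greater than $1$, it differs from $\omega^\alpha$ and so exceeds it. Parts 1 and 2 now give universality.

*Proof of 4.* For $\beta<\omega_1$, apply part 3 to a blossomed tree of rank $\omega^\beta+1$.

For $\beta\ge\omega_1$ we use the same two test spaces as [6]. Suppose $\Upsilon$ is universal. It factors through the identity of the space in (S3), so $Sz(\Upsilon)\ne\infty$ by (S1). It also factors through the identity of $\ell_1$, by (S2). Hence the weak\*-compact set defining $Sz(\Upsilon)$ lies in a weak\*-continuous image of a ball of $\ell_\infty$, and is metrizable. A decreasing transfinite sequence of closed subsets of a compact metrizable space stabilizes at a countable stage. So each $Sz(\Upsilon,1/k)$ is countable, and $Sz(\Upsilon)<\omega_1\le\omega^\beta$. This is a contradiction. ∎
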